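\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HN}{\ensuremath{(\mathbf{H}_N)}}
\newcommand{\PK}{\ensuremath{(\mathbf{P}_K)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{abstract}
Let $H$ be a non-negative self-adjoint operator in $L^2(\rd)$ with a locally smoothing heat semigroup. D'Ancona and Nicola proved that the frequency truncated Schr\"odinger group grows in $L^p$ at most like $|t|^s$, $s=d|\frac12-\frac1p|$, if the semigroup has $N=\lfloor d/2\rfloor+1$ off-diagonal moments. We determine the optimal growth exponent for every $N>0$ and every $p$. In particular, for $p\neq2$ their estimate holds exactly when $N\geq\max\{1,\frac{1+s}{2}\}$ and $(N,s)\neq(1,1)$.\par
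We also find the optimal growth under pointwise heat kernel bounds. There the necessary and sufficient condition is one finite moment, in every dimension. In both settings we prove endpoint Sobolev estimates and a H\"ormander multiplier theorem.
\end{abstract}

\title[Optimal off-diagonal decay for Schr\"odinger groups]{Optimal off-diagonal decay in $L^p$ estimates for Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For $p\neq2$ the free Schr\"odinger group is unbounded on $L^p(\rd)$, but it becomes bounded once the high frequencies are removed. With $H=-\Delta$ and $\phi\in C_c^\infty(\R)$ one has
\begin{equation}\label{free}
\|e^{-itH}\phi(2^{-k}H)f\|_{L^p}\lesssim(1+2^k|t|)^s\|f\|_{L^p},\qquad s=d\Big|\frac12-\frac1p\Big|,
\end{equation}
for $k\in\Z$, $t\in\R$, and the exponent $s$ cannot be lowered. The letter $s$ keeps this meaning throughout. In this paper we determine how much off-diagonal decay of $e^{-tH}$ is needed for \eqref{free}, and what replaces \eqref{free} when there is less.

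Denote by $\cQ_j$ the family of dyadic cubes of side $2^{-j}$, and let $N>0$ be real.\par\medskip
{\bf Assumption \HN.} {\it The operator $H$ is self-adjoint and non-negative in $L^2(\rd)$. For some $p_0\in[1,2)$ and $m>0$, whenever $2^{-j}\leq t^{1/m}<2^{-j+1}$,
\begin{gather}
\sup_{Q'\in\cQ_j}\sum_{Q\in\cQ_j}\|\one_Qe^{-tH}\one_{Q'}\|_{L^{p_0}\to L^{p_0'}}\lesssim2^{jd(1/p_0-1/p_0')},\label{smooth}\\
\sup_{Q'\in\cQ_j}\sum_{Q\in\cQ_j}(1+2^j\dist(Q,Q'))^N\|\one_Qe^{-tH}\one_{Q'}\|_{L^2\to L^2}\lesssim1.\label{moment}
\end{gather}}\par\medskip

D'Ancona and Nicola \cite{DN}, extending work of Jensen and Nakamura \cite{JN}, introduced this assumption with $N=\lfloor d/2\rfloor+1$ and deduced \eqref{free} for $p\in[p_0,p_0']$. The same $N$ appears in the extension to spaces of homogeneous type \cite{BDN}. Miyachi's endpoint estimate \cite{Mi} for $e^{-itH}(I+H)^{-s}$ was extended in \cite{CDLY} to operators with generalized Gaussian bounds. It was then obtained in \cite{CDFLY} under the heat kernel bound
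\begin{equation}\label{kernel}
|p_t(x,y)|\lesssim t^{-d/m}K(t^{-1/m}|x-y|),
\end{equation}
or its $L^{p_0}\to L^2$ version, with $K(r)=(1+r)^{-d-a}$ and $a>\lfloor d/2\rfloor+1$. The decay required in these results grows with the dimension. For $d\geq2$ it excludes heat kernels comparable to that of $(-\Delta)^{\alpha/2}$, $0<\alpha<2$.

To state our main result, set $\nu=\min\{1,N\}$ and
\begin{equation}\label{gamma}
\gamma=\gamma(s)=\max_{h=0,1,2,\ldots}\ell_h(s),\qquad \ell_h(s)=2^h\Big(1+\frac{s-hN}{\nu}\Big)-1 .
\end{equation}
Thus $\gamma(s)=s/\nu$ for $0\leq s\leq2N-\nu$, and the slope of $\gamma$ doubles at each of the points $2N-\nu,\,3N-\nu,\ldots$ We call $s$ \emph{critical} if $N\leq1$ and $s/N$ is a positive integer. In that case $\gamma=2^{s/N}-1$.

\begin{theorem}\label{main}
Assume \HN\ and let $p\in[p_0,p_0']$. Put $g(\tau)=\tau^\gamma$ if $s$ is not critical, and $g(\tau)=(\tau\log(e\tau))^\gamma$ if it is. Then
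\begin{equation}\label{est}
\|e^{-itH}\phi(2^{-k}H)f\|_{L^p}\lesssim g(1+2^k|t|)\|f\|_{L^p},\qquad k\in\Z,\ t\in\R,
\end{equation}
with a constant which is uniform when $\phi$ ranges over a bounded subset of $C_c^\infty(\R)$.
\end{theorem}

The answer is different if each term in \eqref{moment} has its own majorant. We call $K:[0,\infty)\to(0,\infty)$ a \emph{profile} if $K(r)\lesssim K(2r)$ and $(1+r)^{d+\delta}K(r)$ is non-increasing for some $\delta\in(0,1)$.\par\medskip
{\bf Assumption \PK.} {\it The same as \HN, with \eqref{moment} replaced by
\[
\|\one_Qe^{-tH}\one_{Q'}\|_{L^2\to L^2}\lesssim K(2^j\dist(Q,Q')),\qquad Q,Q'\in\cQ_j,
\]
where $K$ is a profile.}\par\medskip
The bound \eqref{kernel} implies \PK\ with $p_0=1$. For $\tau\geq1$ define $\rho(\tau)\geq1$ by
\[
\omega(\rho(\tau))=\frac{\omega(1)}{\tau},\qquad\text{where}\quad\omega(R)=\int_{\rd}\min\Big\{1,\frac{|x|}{R}\Big\}K(|x|)\,dx .
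\]
For $K(r)=(1+r)^{-d-a}$, the function $\rho(\tau)$ is comparable to $\tau$ if $a>1$, to $\tau\log(e\tau)$ if $a=1$, and to $\tau^{1/a}$ if $0<a<1$.

\begin{theorem}\label{mainK}
Assume \PK\ and let $p\in[p_0,p_0']$. Then the conclusion of Theorem \ref{main} holds with $g(\tau)=\rho(\tau)^s$.
\end{theorem}

Both theorems are optimal, except possibly for the power of the logarithm in the critical case.

\begin{theorem}\label{sharp}
Let $1\leq p\leq\infty$, $p\neq2$. In each of the following cases there are an operator $H$ and $\phi\in C_c^\infty((0,\infty))$ such that
\[
\limsup_{|t|\to\infty}\ g_*(|t|)^{-1}\|e^{-itH}\phi(H)\|_{L^p\to L^p}>0 .
\]
\begin{itemize}
\item[(i)] Given $m>N>0$, the operator $H$ satisfies \HN\ with $p_0=1$. Here $g_*(\tau)=\tau^\gamma$ if $s$ is not critical, and $g_*(\tau)=\tau^\gamma(\log(e\tau))^{N/d}$ if it is.
\item[(ii)] Given a profile $K$ and $m$ so large that $K(r)\lesssim\lambda^{d+m}K(\lambda r)$ for $\lambda\geq1$, the operator $H$ is self-adjoint, non-negative and satisfies \eqref{kernel}. Here $g_*=\rho^s$.
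\end{itemize}
\end{theorem}

Comparing $g$ and $g_*$ with $\tau^s$ gives the following characterization.

\begin{corollary}
Let $p\neq2$. Estimate \eqref{free} holds for all operators satisfying \HN\ with $p\in[p_0,p_0']$ if and only if
\begin{equation}\label{threshold}
N\geq\max\Big\{1,\frac{1+s}{2}\Big\},\qquad(N,s)\neq(1,1).
\end{equation}
It holds for all operators satisfying \PK\ with $p\in[p_0,p_0']$ if and only if $\int_{\rd}|x|K(|x|)\,dx<\infty$.
\end{corollary}

For $p=1$, condition \eqref{threshold} reads $N\geq1$ if $d=1$, $N>1$ if $d=2$, and $N\geq(d+2)/4$ if $d\geq3$.

Two questions were raised in \cite{DN}: whether the assumption made there yields the endpoint Sobolev estimate, and whether it yields a multiplier theorem of H\"ormander type. In the open range of $p$ both answers are positive, also under our weaker assumptions.

\begin{theorem}\label{endpoint}
Assume \HN\ or \PK, let $p\in(p_0,p_0')$, and let $g$ be the function in Theorem \ref{main} or \ref{mainK}, respectively. Suppose that $g(\tau)\lesssim\tau^\beta$. Then, for $t\in\R$,
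\begin{gather}
\|e^{-itH}(I+|t|H)^{-\beta}f\|_{L^p}\lesssim\|f\|_{L^p},\label{end1}\\
\|e^{-itH}(I+H)^{-\beta}f\|_{L^p}\lesssim(1+|t|)^\beta\|f\|_{L^p}.\label{end2}
\end{gather}
Moreover, if $\sigma>\beta$ and $0\neq\phi_0\in C_c^\infty((0,\infty))$, then
\begin{equation}\label{horm}
\|F(H)\|_{L^p\to L^p}\lesssim\sup_{r>0}\|\phi_0F(r\,\cdot)\|_{C^\sigma}.
\end{equation}
\end{theorem}

In particular one can take $\beta=s$ under \eqref{threshold}, or when $K$ has a finite first moment. In $\rd$ this replaces the condition $a>\lfloor d/2\rfloor+1$ of \cite{CDFLY} by $a>1$, and Theorem \ref{sharp} shows that $a=1$ is not enough. For earlier multiplier theorems under polynomial decay see \cite{COSY,He,Me}. A comparison with \cite{Me} is made in Section 7.

Let us describe the proof. Like \cite{DN,JN}, it uses amalgam spaces and commutators. Those papers commute $\lfloor d/2\rfloor+1$ times with the coordinate functions. We commute only once, with cut-offs at the scale reached by the wave in time $t$, and absorb the resulting term. Localizations of this kind come from Sj\"ostrand's proof of Wiener's lemma \cite{Sj}; see \cite{SS} for a quantitative form. We combine them with a formula of Peller \cite{Pe}, and this gives Theorem \ref{mainK}. Under \HN\ there is a further effect. Long jumps can send the pieces of a dispersed wave to well separated places, where each piece disperses again. This leads to the recursion
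\begin{equation}\label{rec}
\gamma(s)=\max\{s/\nu,\ 1+2\gamma(s-N)\},\qquad s\geq N,
\end{equation}
which follows from $\ell_{h+1}(s)=1+2\ell_h(s-N)$, and to the examples in Theorem \ref{sharp}(i). The threshold $a=1$ is known in a related problem, that of linear light cones for free particles with time-dependent long-range hopping \cite{Tr}.

Section 2 contains the preliminary material, and Section 3 the central estimate, which concerns functions of the heat operator. Theorems \ref{main} and \ref{mainK} are proved in Section 4, Theorem \ref{sharp} in Section 5 and Theorem \ref{endpoint} in Section 6. Section 7 gives applications and lists what remains open.

\section{Preliminary results}
We write $\br x=1+|x|$. Operator estimates are understood for functions which also lie in $L^2$.

\subsection{Some remarks on the assumptions}
A profile satisfies
\begin{equation}\label{Kdecay}
K(\lambda r)\lesssim\lambda^{-d-\delta}K(r),\qquad r\geq1,\ \lambda\gtrsim1 .
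\end{equation}
So, for $\lambda,R\geq1$, the region $|x|>R$ contributes $O(\lambda^{-\delta}R^dK(R))$ to $\omega(\lambda R)$. Hence
\begin{equation}\label{omega}
\omega(\lambda R)\lesssim\lambda^{-\delta}\,\frac1R\int_{|x|\leq R}|x|K(|x|)\,dx\leq\lambda^{-\delta}\omega(R).
\end{equation}
Since $R\omega(R)$ increases to $\int|x|K(|x|)\,dx$, the ratio $\rho(\tau)/\tau\geq1$ is increasing, and it is bounded exactly when this integral is finite. By \eqref{omega}, all the functions $g$ above satisfy
\begin{equation}\label{doubling}
g(\lambda\tau)\lesssim\lambda^Cg(\tau),\qquad\lambda,\tau\geq1,
\end{equation}
and so do the functions $g_*$. Note also that \PK\ implies \HN\ for $N<\delta$.

Given $\theta>0$, choose $j$ with $2^{-j}\leq\theta^{1/m}<2^{-j+1}$, let $\cD f(x)=f(2^{-j}x)$ and set
\begin{equation}\label{A}
A=\cD e^{-\theta H}\cD^{-1}.
\end{equation}
This operator is bounded and self-adjoint. All estimates for it will be uniform in $\theta$. For $n\in\Z^d$ let $\one_n$ be the indicator function of $n+[0,1)^d$, and put
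\[
a_p(n,n')=\|\one_nA\one_{n'}\|_{L^p\to L^{p'}}=a_p(n',n).
\]
By \eqref{smooth}, the matrix $a_{p_0}$ has bounded row and column sums. Under \HN\ the same is true of $\br{n-n'}^Na_2(n,n')$, while under \PK\ we have $a_2(n,n')\lesssim K(|n-n'|)$. If $p_0<p\leq2$, the Riesz--Thorin theorem gives $a_p\leq a_{p_0}^{1-\vartheta}a_2^\vartheta$ with $\vartheta>0$. By H\"older's inequality there is then $\epsilon\in(0,1]$ such that
\begin{equation}\label{interp}
\sup_{n'}\sum_n\br{n-n'}^\epsilon a_p(n,n')\lesssim1 .
\end{equation}
Finally, let $\chi:\rd\to[0,1]$ have Lipschitz constant $\lesssim1/D$. Replacing $\chi$ by $\chi-\chi(n)$ in the commutator shows that
\begin{equation}\label{comm}
\|\one_n[\chi,A]\one_{n'}\|_{L^p\to L^{p'}}\lesssim\min\{1,\br{n-n'}/D\}\,a_p(n,n').
\end{equation}

\subsection{Amalgam spaces}
Let $E_j$ be the averaging operator on the cubes of $\cQ_j$. We use the normalized amalgam norms
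\[
\|f\|_{X^{p,q}_j}=\|(E_j|f|^q)^{1/q}\|_{L^p},\qquad X^{p,q}=X^{p,q}_0,
\]
with the usual change for $q=\infty$. They increase with $q$, and $X_j^{p,p}=L^p$. For $1\leq p\leq2$ it is convenient to write
\[
Z_s=X^{p,2},\qquad s=d(1/p-1/2)\in[0,d/2].
\]
Then $Z_0=L^2$ and $Z_s\subset L^p\cap L^2$. By Schur's test, $A$ maps $L^p$ boundedly into $Z_s$ when $p_0\leq p\leq2$.

In Sections 2--4 the scales $D,L,R$ belong to $\{1,2,4,\ldots\}$. Let $\one_n^D$ be the indicator function of $D(n+[0,1)^d)$. For $1\leq p\leq q\leq2$ and an operator $T$ bounded on $L^2$, set
\[
\|f\|_{Y_D^{p,q}}=\Big(\sum_n\|\one_n^Df\|_{X^{q,2}}^p\Big)^{1/p},\qquad
\tn T_{s,D}=\sum_{v\in\Z^d}\sup_n\|\one^D_{n+v}T\one^D_n\|_{Z_s\to Z_s}.
\]
The first norm is non-increasing in $D$ and in $q$, and $Y_1^{p,q}=Z_s$. The second is submultiplicative.

\begin{lemma}\label{norms}
Let $1\leq p\leq q\leq2$, $s=d(1/p-1/2)$, $\sigma=d(1/q-1/2)$ and $D\leq L$. Then
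\begin{gather}
\tn T_{s,L}\leq2^d\tn T_{s,D},\label{scale}\\
\tn T_{s,D}\leq D^{s-\sigma}\tn T_{\sigma,D},\qquad\|T\|_{Y^{p,q}_D\to Z_s}\leq D^{s-\sigma}\tn T_{\sigma,D}.\label{change}
\end{gather}
\end{lemma}
\begin{proof}
The diagonal $\sum_n\one^D_{n+v}T\one^D_n$ has norm $\sup_n\|\one^D_{n+v}T\one_n^D\|$ on $Z_s$, and it has at most $2^d$ non-zero diagonals at scale $L$. This proves \eqref{scale}. On a cube of side $D$, H\"older's inequality gives $\|f\|_{Z_\sigma}\leq\|f\|_{Z_s}\leq D^{s-\sigma}\|f\|_{Z_\sigma}$. Together with Young's inequality on $\ell^p(\Z^d)$, this proves \eqref{change}.
\end{proof}

\subsection{A commutator formula}
Let $\cE_\tau$ be the set of functions $F(x)=\int e^{i\xi x}d\mu(\xi)$, where $\mu$ is a finite complex measure on $[-\tau,\tau]$, such that $\sup_\R|F|\leq1$. The next lemma is a variant of a representation due to Peller \cite{Pe}.

\begin{lemma}\label{peller}
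There is an absolute constant $C_0$ with the following property. For each $F\in\cE_\tau$ there are a probability measure $\pi$ and functions $G_u,\tilde G_u\in\cE_\tau$, depending only on $F$ and $\tau$, such that
\[
F(B)T-TF(B')=C_0\tau\int G_u(B)(BT-TB')\tilde G_u(B')\,d\pi(u)
\]
for all bounded operators $T$ and bounded self-adjoint operators $B,B'$.
\end{lemma}
\begin{proof}
Let $W=BT-TB'$. Duhamel's formula and the substitution $u\mapsto\xi-u$ give
\[
e^{i\xi B}T-Te^{i\xi B'}=i\int_0^\xi\Big(1-\frac u\xi\Big)\big(e^{i(\xi-u)B}We^{iuB'}+e^{iuB}We^{i(\xi-u)B'}\big)\,du .
\]
Integrating with respect to $\mu$ we get
\[
F(B)T-TF(B')=i\int_{-\tau}^\tau\sgn(u)\big(F_u(B)We^{iuB'}+e^{iuB}WF_u(B')\big)\,du,
\]
where $F_u(x)=\int_{\xi/u>1}(1-u/\xi)e^{i(\xi-u)x}d\mu(\xi)$ has frequencies in $[-\tau,\tau]$.

For $u>0$ let $b$ be the continuous function which equals $1-u/\xi$ on $[u,\tau]$, is affine on $[\tau,2\tau]$, and vanishes elsewhere. Then $e^{iux}F_u=\check b*F$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
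\[
\|\check b\|_{L^1}\lesssim(\|b\|_{L^2}\|b'\|_{L^2})^{1/2}\lesssim(\tau/u)^{1/4}.
\]
The case $u<0$ is symmetric. So $F_u\in C(\tau/|u|)^{1/4}\cE_\tau$, and it remains to normalize the measure $(\tau/|u|)^{1/4}du$, whose mass on $[-\tau,\tau]$ is $8\tau/3$.
\end{proof}

\subsection{A criterion for boundedness}
Fix a Lipschitz function $\chi:\rd\to[0,1]$ which equals $1$ on $[0,1]^d$ and vanishes outside $(-1,2)^d$. Put $\chi_n(x)=\chi(x/D-n)$ and
\[
\epsilon_D(B)=\sum_{v\in\Z^d}\sup_n\|[\chi_{n+v},B]\one_n^D\|_{L^2\to L^2}.
\]

\begin{proposition}\label{crit}
Let $B$ be bounded and self-adjoint, with $\tn B_{0,D}<\infty$ and $2C_0\tau\epsilon_D(B)\leq1$. Then $\tn{F(B)}_{0,D}\leq2\cdot3^d$ for every $F\in\cE_\tau$.
\end{proposition}
\begin{proof}
Let $M=\sup_{F\in\cE_\tau}\tn{F(B)}_{0,D}$. Bernstein's inequality $|F^{(r)}(0)|\leq\tau^r$ and the Taylor series of $F$ show that $M\leq\exp(\tau\tn B_{0,D})<\infty$. By Lemma \ref{peller}, in the $L^2$ operator norm,
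\begin{multline*}
\|\one^D_{n+v}F(B)\one_n^D\|\leq\|\chi_{n+v}F(B)\one_n^D\|\leq\|\chi_{n+v}\one_n^D\|\\
+C_0\tau\int\sum_w\|[\chi_{n+v},B]\one^D_{n+w}\|\,\|\one^D_{n+w}\tilde G_u(B)\one_n^D\|\,d\pi(u).
\end{multline*}
Take the supremum in $n$ and sum in $v$. This gives $M\leq3^d+C_0\tau\epsilon_D(B)M\leq3^d+M/2$.
\end{proof}

\section{Boundedness of $F(A)$}
The following estimate is the core of the paper. It does not use \eqref{smooth}, and so $p$ is not restricted by $p_0$.

\begin{theorem}\label{core}
Assume \HN\ or \PK, let $1\leq p<2$, and let $g$ be the corresponding function. There is $q\in(p,2]$ such that the operator \eqref{A} satisfies
\[
\|F(A)\|_{Y^{p,q}_{D_0}\to Z_s}\lesssim g(\tau),\qquad F\in\cE_\tau,
\]
for all $\tau\geq1$ and all dyadic $1\leq D_0\leq\tau$. In particular $\|F(A)\|_{Z_s\to Z_s}\lesssim g(\tau)$.
\end{theorem}

In both cases we use the diagonals $A^w=\sum_n\one_{n+w}A\one_n$, $w\in\Z^d$.

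\begin{proof}[Proof under \PK]
We have $\tn A_{0,D}\lesssim\sum_wK(|w|)<\infty$. By \eqref{comm},
\[
\|[\chi_n,A^w]\|_{L^2\to L^2}\lesssim\min\{1,\br w/D\}K(|w|).
\]
Moreover $[\chi_{n+v},A^w]\one_n^D=0$ unless $|v|\lesssim1$ or $|v-w/D|\lesssim1$. Summing in $w$ gives $\epsilon_D(A)\lesssim\omega(D)$. By \eqref{omega}, Proposition \ref{crit} applies at a scale $R$ with $\rho(\tau)\leq R\lesssim\rho(\tau)$. Now \eqref{change} gives $\|F(A)\|_{Y_R^{p,2}\to Z_s}\lesssim R^s$. Since $D_0\leq\tau\leq R$, the theorem follows with $q=2$.
\end{proof}

\begin{proof}[Proof under \HN]
Let $A_D=\sum_{|w|\leq D}A^w$. This operator is self-adjoint and has $O(1)$ non-zero diagonals at scale $D$. Schur's test and \eqref{comm} show that $A_D\to A$ in the $L^2$ operator norm, and that
\begin{equation}\label{trunc}
\epsilon_D(A_D)\lesssim D^{-\nu},\qquad\tn{A_D-A_{D/2}}_{\sigma,D}\lesssim D^{-N}\quad(0\leq\sigma\leq d/2).
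\end{equation}
By Proposition \ref{crit} there is a scale $R$ with $\tau^{1/\nu}\leq R\lesssim\tau^{1/\nu}$ such that
\begin{equation}\label{base}
\tn{F(A_D)}_{0,D}\lesssim1,\qquad D\geq R,\ F\in\cE_\tau .
\end{equation}
For $L\geq R$ write
\begin{equation}\label{tele}
F(A_L)=F(A_R)+\sum_{R<D\leq L}T_D,\qquad T_D=F(A_D)-F(A_{D/2}).
\end{equation}
By \eqref{scale}, each term may be estimated at its own scale. For the first one, \eqref{base} and \eqref{change} give
\begin{equation}\label{first}
\tn{F(A_R)}_{\sigma,R}\lesssim R^\sigma\lesssim\tau^{\gamma(s)}R^{\sigma-s}.
\end{equation}
For the others, Lemma \ref{peller} with $T=I$ gives
\begin{equation}\label{TD}
T_D=C_0\tau\int G_u(A_D)(A_D-A_{D/2})\tilde G_u(A_{D/2})\,d\pi(u).
\end{equation}

\smallskip
{\bf Claim.} {\it Let $s\in(0,d/2]$ be non-critical. There are $\eta>0$ and $k_0\geq1$ such that, for all $\tau\geq1$, $F\in\cE_\tau$ and $L\geq R$, one can write $F(A_L)=\sum_{k=1}^{k_0}U_k$ with
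\[
\tn{U_k}_{\sigma,L}\lesssim\tau^{\gamma(s)}R^{k(\sigma-s)}\qquad\text{for }\sigma\in[0,d/2],\ |\sigma-s|\leq\eta .
\]
In particular $\tn{F(A_L)}_{s,L}\lesssim\tau^{\gamma(s)}$.}
\smallskip

By \eqref{first}, the term $F(A_R)$ can always be included in $U_1$. We distinguish three cases.

\emph{Case $s<N$.} From \eqref{TD}, \eqref{base}, \eqref{trunc} and \eqref{change} we get $\tn{T_D}_{\sigma,D}\lesssim\tau D^{\sigma-N}$. For $\sigma$ near $s$ the sum over $D>R$ is $\lesssim\tau R^{\sigma-N}\leq R^\sigma$. So the Claim holds with $k_0=1$.

\emph{Case $s=N>1$.} Put $\sigma'=(N-1)/4$. Using the previous case at $\sigma'$ in \eqref{TD}, and then \eqref{change}, we get $\tn{T_D}_{\sigma,D}\lesssim\tau^{1+2\sigma'}D^{\sigma-\sigma'-N}$. For $|\sigma-N|\leq\sigma'/2$ the sum over $D$ is $\lesssim\tau^{1+2\sigma'}=\tau^{N-2\sigma'}\leq R^\sigma$. Again $k_0=1$ works.

\emph{Case $s>N$.} The number $s-N$ is positive and non-critical. By induction on $\lceil s/N\rceil$ the Claim holds at $s-N$, with some $k_0$ and some $\eta<\min\{N,s-N\}$. Insert the corresponding splittings of $G_u(A_D)$ and $\tilde G_u(A_{D/2})$ into \eqref{TD}, and group the products according to the sum $k$ of their indices. Using \eqref{trunc} and \eqref{rec} we obtain $T_D=\sum_{k=2}^{2k_0}T_{D,k}$, where
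\begin{equation}\label{TDk}
\tn{T_{D,k}}_{\sigma',D}\lesssim\tau^{\gamma(s)}D^{-N}R^{k(\sigma'-s+N)},\qquad|\sigma'-(s-N)|\leq\eta .
\end{equation}
No measurable choice of the splittings is needed here. Indeed, for fixed $D$ our norms dominate the $L^2$ operator norm up to a constant, and they are lower semicontinuous in the weak operator topology. So the operators which split as in \eqref{TDk}, with a given constant, form a convex and weakly compact set, and such a set is stable under averages.

Now let $|\sigma-s|\leq\eta/2$. Apply \eqref{change} and \eqref{TDk} with the two values $\sigma'=\sigma-N\pm\eta/2$. This gives
\[
\tn{T_{D,k}}_{\sigma,D}\lesssim\tau^{\gamma(s)}R^{k(\sigma-s)}\min\Big\{\frac{R^k}{D},\frac{D}{R^k}\Big\}^{\eta/2}.
\]
Summing over dyadic $D$ proves the Claim, with $\eta/2$ and $2k_0$ in place of $\eta$ and $k_0$.

Next let $N\leq1$ and $s=hN$ with $h\geq0$ an integer. We show by induction on $h$ that $\tn{F(A_L)}_{s,L}\lesssim(\tau\log(e\tau))^{\gamma(s)}$. The case $h=0$ is \eqref{base}. For $h\geq1$ we use in \eqref{TD} either the inductive hypothesis at $s-N$ or the Claim at $s-N/2$. With \eqref{change} this gives
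\[
\tn{T_D}_{s,D}\lesssim\min\big\{\tau(\tau\log(e\tau))^{2\gamma(s-N)},\ \tau^CD^{-N/2}\big\}.
\]
Use the first bound for the $O(\log(e\tau))$ scales $D\leq\tau^{2C/N}$ and the second for the rest. By \eqref{rec} and \eqref{first}, this completes the induction.

Finally, take $\sigma=s$ in the above estimates. Each term was bounded by the first inequality in \eqref{change}, at a scale at least $R\geq D_0$, starting from one of finitely many exponents strictly below $s$. Let $q>p$ correspond to the largest of these exponents. By the second inequality in \eqref{change}, the same bounds hold for the norms from $Y_{D_0}^{p,q}$ to $Z_s$. Hence $\|F(A_L)\|_{Y_{D_0}^{p,q}\to Z_s}\lesssim g(\tau)$. Let $L\to\infty$ and use Fatou's lemma.
\end{proof}

\section{Proof of the main results (Theorems \ref{main} and \ref{mainK})}
We pass from $\cE_\tau$ to smooth functions of $H$.

\begin{proposition}\label{single}
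Let $p,q,g$ be as in Theorem \ref{core}, let $b>0$, and let $M$ be large enough. Suppose that $F$ is supported in $[-b,b]$ and that $\|F^{(r)}\|_{L^\infty}\leq\tau^r$ for $0\leq r\leq M$, where $\tau\geq1$. Then, uniformly in $\theta>0$ and dyadic $1\leq D_0\leq\tau$,
\begin{equation}\label{refined}
\|\cD F(\theta H)\cD^{-1}\|_{Y^{p,q}_{D_0}\to Z_s}\lesssim g(\tau).
\end{equation}
If $p\geq p_0$, then also $\|F(\theta H)\|_{L^p\to L^p}\lesssim g(\tau)$.
\end{proposition}
\begin{proof}
The operator in \eqref{refined} is $G(A)$, where $G(x)=F(-\log x)$ for $x>0$ and $G=0$ otherwise. The function $G$ is compactly supported, and $\|G^{(r)}\|_{L^\infty}\lesssim\tau^r$ for $r\leq M$. Choose a Schwartz function $\kappa$ with $\widehat\kappa$ supported in $[-1,1]$ and equal to $1$ near $0$, and let $\kappa_\lambda(x)=\lambda\kappa(\lambda x)$. Taylor's formula gives $\|G-G*\kappa_{2^l\tau}\|_{L^\infty}\lesssim2^{-lM}$. Taking differences, we get
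\begin{equation}\label{Gl}
G=\sum_{l\geq0}G_l,\qquad G_l\in C2^{-lM}\cE_{2^l\tau}.
\end{equation}
Theorem \ref{core} and \eqref{doubling} now give \eqref{refined}.

For the last assertion write $F(\theta H)=\tilde F(\theta H)e^{-\theta H}$ with $\tilde F(\lambda)=e^\lambda F(\lambda)$. After conjugation by $\cD$, the right factor maps $L^p$ to $Z_s$, and the left factor has norm $\lesssim g(\tau)$ on $Z_s\subset L^p$.
\end{proof}

For $p\in[p_0,2)$, estimate \eqref{est} is the case $\theta=2^{-k}$, $F(\lambda)=e^{-i2^kt\lambda}\phi(\lambda)$, $\tau=1+2^k|t|$. The case $p=2$ is the spectral theorem, and $p>2$ follows by duality. This proves both theorems.

\section{Proof of the optimality (Theorem \ref{sharp})}
By duality we may assume $1\leq p<2$. We first construct matrices on $\Z^d$, and then turn them into operators on $\rd$.

Let $\tau$ be large. A \emph{block} is a Hermitian matrix $B$ indexed by a finite set $V\subset\Z^d$ containing $0$. We say that it has \emph{size} $\Lambda$ and \emph{gain} $\Gamma$ if $V\subset[-C\Lambda,C\Lambda]^d$ and
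\[
\|(\tau B-Z)^{-1}e_0\|_{\ell^p}\geq c\,\Gamma\quad\text{for every diagonal matrix $Z$ with }\|Z-i\|\leq c .
\]
Here $e_0$ is the unit vector at $0$, and the constants $C$ and $c\in(0,1/2]$ do not depend on $\tau,\Lambda,\Gamma$. Note that $\|(\tau B-Z)^{-1}\|_{\ell^2\to\ell^2}\leq2$. We use the norms
\[
\|B\|_N=\sup_n\sum_{n'}\br{n-n'}^N\big(|B(n,n')|+|B(n',n)|\big),\qquad\|B\|_K=\sup_{n,n'}\frac{|B(n,n')|}{K(|n-n'|)}.
\]
Both are submultiplicative up to a constant.

\subsection{A block which disperses a point mass}

\begin{lemma}\label{flow}
Let $R$ be a large real number.
\begin{itemize}
\item[(a)] If $\tau\omega(R)\gtrsim1$, there is a block of size $R$ and gain $R^s$ with $\|B\|_K\lesssim1$.
\item[(b)] If $\tau\geq R^\nu$, there is a block of size $R$ and gain $R^s$ with $\|B\|_N\lesssim1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $N\geq1$, part (b) follows from (a) with $K(r)=(1+r)^{-d-N-1}$. For $N<1$ we prove it together with (a), letting $K$ stand for the constant $R^{-d-N}$ and $\delta=N$. In either case (using \eqref{omega} for (a)),
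\[
\epsilon:=\frac1R\int_{|x|\leq R}|x|K(|x|)\,dx\gtrsim\frac1\tau .
\]

\emph{Step 1: a flow out of the origin.} Put $\varkappa(x,y)=|x-y|/\sqrt{|x||y|}$ and
\[
\cJ(x,y)=\sgn(|y|-|x|)\,\frac{R^dK(R\varkappa(x,y))}{|x|^d|y|^d}\,\one_{\{\varkappa(x,y)\leq1\}}.
\]
This kernel is antisymmetric and is supported where $|x|/3\leq|y|\leq3|x|$. The inversion $y\mapsto|x|^2y/|y|^2$ preserves $\varkappa(x,y)$ and $|y|^{-d}dy$, and it reverses the sign. Hence $\int\cJ(x,y)\,dy=0$ for $x\neq0$.

Let $Q_n=n+[-\frac12,\frac12)^d$. Set $J(n,n)=0$ and $J(n,n')=\int_{Q_n}\int_{Q_{n'}}\cJ\,dy\,dx$ for $n\neq n'$. Then $J$ is antisymmetric and
\begin{equation}\label{div}
\sum_{n'}J(n,n')=0\qquad(n\neq0).
\end{equation}
Let $\Theta=\sum_{n'}J(0,n')$ be the flux out of $Q_0$. Since $\int\cJ(x,y)\,dy=0$, it equals the flux out of the ball $|x|<1/2$. Fix a unit vector $\mathbf e$. By homogeneity and rotation invariance,
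\[
\Theta=\iint_{|x|<1/2<|y|}\cJ\,dy\,dx=|\mathbb S^{d-1}|\int_{|y|>1}\cJ(\mathbf e,y)\log|y|\,dy .
\]
Restrict the last integral to $y=\mathbf e+z$ with $|z|\leq1$ and $z\cdot\mathbf e\geq|z|/2$. There $\varkappa\leq|z|$ and $\log|y|\gtrsim|z|$, so that $\Theta\gtrsim\epsilon$.

If $x\in Q_n$, $x+z\notin Q_n$ and $\cJ(x,x+z)\neq0$, then $|x|\approx|x+z|\approx\br n$. Hence
\begin{equation}\label{Jb}
|\cJ(x,x+z)|\lesssim R^d\br n^{-2d}K(cR|z|/\br n)\,\one_{\{c|z|\leq\br n\}}.
\end{equation}
Let $n(y)$ denote the index of the cube containing $y$. Arguing in each coordinate, we have $\int_{Q_n}|n(x+z)-n|\,dx\lesssim|z|$. So \eqref{Jb} gives
\begin{equation}\label{Jm}
\sum_{n'}|n-n'||J(n,n')|\lesssim\epsilon\br n^{1-d}.
\end{equation}

\emph{Step 2: the block.} On $V=\{n:|n|\leq2R\}$ define $w(0)=1$, $w(n)=(R^{-\delta}|n|^{\delta-d})^{1/2}$ for $n\neq0$, and
\[
\tau B(n,n')=-i\,\frac{J(n,n')}{\Theta\,w(n)w(n')}.
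\]
This matrix is Hermitian. Since $\tau\Theta\gtrsim1$, and $\br{n'}\approx\br n$ on the support of $J$,
\[
|B(n,n')|\lesssim R^\delta\br n^{d-\delta}|J(n,n')|.
\]
In case (b), \eqref{Jb} gives $|B(n,n')|\lesssim\br n^{-d-N}$, and so $\|B\|_N\lesssim1$. In case (a), if $Q_n$ and $Q_{n'}$ do not touch, then \eqref{Jb} and \eqref{Kdecay} give $|B(n,n')|\lesssim K(|n-n'|)$. If they touch, we use that $\{x\in Q_n:x+z\notin Q_n\}$ has measure $\lesssim|z|$, and get
\[
|B(n,n')|\lesssim\Big(\frac R{\br n}\Big)^{d+\delta}\int_{|z|\lesssim1}|z|\Big(\frac{R|z|}{\br n}\Big)^{-d-\delta}dz\lesssim1 .
\]
Thus $\|B\|_K\lesssim1$.

\emph{Step 3: the gain.} Let $\zeta(n)=\min\{1,(2-|n|/R)_+\}$, $u=w\zeta$ and $v=(\tau B+i)u$. Then $u(0)=1$ and $\tau Bu(0)=-i$, so $v(0)=0$. For $n\neq0$, \eqref{div} and \eqref{Jm} give
\[
|\tau Bu(n)|=\frac{\big|\sum_{n'}J(n,n')(\zeta(n')-\zeta(n))\big|}{\Theta\,w(n)}\lesssim\frac{|n|^{1-d}}{R\,w(n)}=\Big(\frac{|n|}R\Big)^{1-\delta}w(n).
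\]
Hence $|v(n)|\lesssim w(n)$ and $\|v\|_{\ell^2}\lesssim1$. Let $v'=v\one_{\{|n|\geq\eta R\}}$. Then $\|v-v'\|_{\ell^2}\lesssim\eta^{\delta/2}$ and $\|v'\|_{\ell^{p'}}\lesssim_\eta R^{-s}$. Now
\[
\br{v,(\tau B-i)^{-1}e_0}=\br{(\tau B+i)^{-1}v,e_0}=u(0)=1 .
\]
If $\eta$ and $c$ are small, the resolvent identity gives $|\br{v',(\tau B-Z)^{-1}e_0}|\geq1/2$ whenever $\|Z-i\|\leq c$. By H\"older's inequality, $\|(\tau B-Z)^{-1}e_0\|_{\ell^p}\gtrsim R^s$.
\end{proof}

\subsection{Repeated dispersion}
We now attach a new block to every site of a given one.

\begin{lemma}\label{graft}
Let $B^0$ be a block on $V^0$ with gain $\Gamma^0$. For each $x\in V^0$ let $B_x$ be a block on $V_x$ with gain $\Gamma_x$, with uniform constants. Choose $o_x\in\Z^d$ and $D_x\geq1$ so that $|x-o_x|\lesssim D_x$ and the sets $V^0$, $o_x+V_x$ are pairwise disjoint. Let $B$ be the direct sum of $B^0$ and the translated blocks, with additional entries $D_x^{-N}$ at $(x,o_x)$ and $(o_x,x)$. Then
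\[
\|B\|_N\lesssim1+\|B^0\|_N+\max_x\|B_x\|_N .
\]
If $\max_x\tau D_x^{-N}$ is small enough, then $B$ has gain $\Gamma^0\min_x\tau D_x^{-N}\Gamma_x$.
\end{lemma}
\begin{proof}
Each row and column receives at most one new entry, which gives the first assertion. Let $u=(\tau B-Z)^{-1}e_0$ and $b_x=\tau D_x^{-N}$. Let $Z^0,Z_x$ be the restrictions of $Z$, and $G_x=(\tau B_x-Z_x)^{-1}$. The equation on $o_x+V_x$ gives $u(o_x+\cdot)=-b_xu(x)G_xe_0$. Substituting this into the equation on $V^0$ we find
\[
u|_{V^0}=(\tau B^0-Z')^{-1}e_0,\qquad Z'=Z^0+\operatorname{diag}\big(b_x^2G_x(0,0)\big).
\]
Since $|G_x(0,0)|\leq2$, the matrix $Z'$ is admissible for $B^0$ if $\|Z-i\|$ and $\max b_x$ are small. Hence $\|u\|_{\ell^p(V^0)}\gtrsim\Gamma^0$. The result follows from $\|u\|_{\ell^p}^p\gtrsim\sum_x(b_x\Gamma_x|u(x)|)^p$.
\end{proof}

Let $R=\tau^{1/\nu}$. For each $h\geq0$ and $R^{1/2}\leq L\leq R$ we construct a block $B_h(L)$ with $\|B_h(L)\|_N\lesssim_h1$,
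\begin{equation}\label{Bh}
\text{size }R^{2^h-1}L\qquad\text{and gain }\tau^{\ell_h(s)}(L/R)^{s-hN}.
\end{equation}
For $h=0$ this is Lemma \ref{flow}(b), with $L$ in place of $R$. To obtain $B_{h+1}(L)$, attach a copy of $B_h(L)$ to each of the $O(R^{2^hd})$ sites of $B_h(R)$. All these blocks fit disjointly into a cube of side $O(D)$ around the origin, where $D=R^{2^{h+1}-1}L$. We take $D_x=D$. Since $\tau D^{-N}\leq R^{-N/2}$, Lemma \ref{graft} applies. It gives \eqref{Bh} for $h+1$, because
\[
2\ell_h(s)+1-2^{h+1}N/\nu=\ell_{h+1}(s).
\]
Taking $L=R$ and the best $h$ in \eqref{gamma}, we get a block with gain $\tau^\gamma$.

Suppose now that $s=(h+1)N$ is critical. Then the gain of $B_{h+1}(L)$ equals $\tau^\gamma$ for every $L$, and we can use all the scales $L$ at once. Let $r\approx\log R$ be the number of dyadic $L\in[R^{1/2},R]$. Divide the sites of $B_h(R)$ into $r$ classes indexed by these $L$, each with $O(R^{2^hd}/r)$ elements. Attach copies of $B_h(L)$ to the sites of class $L$. These copies fit disjointly into
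\[
[D_L,2D_L)^d,\qquad D_L=Cr^{-1/d}R^{2^{h+1}-1}L .
\]
These cubes are pairwise disjoint. For large $\tau$ they miss the sites of $B_h(R)$, and $\tau D_L^{-N}$ is small. Lemma \ref{graft} gives the gain $\tau^\gamma r^{N/d}$.

\subsection{Construction of $H$}
For every large integer $\tau$ we now have a block with gain $g_*(\tau)$; in case (ii) it is given by Lemma \ref{flow}(a) with $R=\rho(\tau)$. Let $\mathbf B$ be the direct sum of disjoint translates of these blocks, extended by zero to $\Z^d$. Then $\|\mathbf B\|_N<\infty$ in case (i), and $\|\mathbf B\|_K<\infty$ in case (ii). Moreover
\[
g_*(\tau)\lesssim\|(\tau\mathbf B-i)^{-1}\|_{\ell^p\to\ell^p}\leq\int_0^\infty e^{-u}\|e^{-iu\tau\mathbf B}\|_{\ell^p\to\ell^p}\,du .
\]
The function $g_*$ increases to infinity and satisfies \eqref{doubling}. So, by dominated convergence, $\|e^{-it\mathbf B}\|_{\ell^p\to\ell^p}$ cannot be $o(g_*(t))$ as $t\to+\infty$.

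Identify the range of $E_0$ with $\ell^2(\Z^d)$ and, for a large constant $\mu$, set
\[
H=(\mu+\mathbf B)E_0+\sum_{l\geq1}2^{lm}(E_l-E_{l-1}).
\]
This operator is self-adjoint and positive. Choose $\phi\in C_c^\infty((0,\infty))$ equal to $1$ on the spectrum of $\mu+\mathbf B$. Then $e^{-itH}\phi(H)E_0=e^{-it\mu}e^{-it\mathbf B}E_0$, which gives the lower bound in Theorem \ref{sharp}.

It remains to check the heat estimates. Summation by parts gives
\[
e^{-tH}=\sum_{l\geq1}\big(e^{-t2^{lm}}-e^{-t2^{(l+1)m}}\big)E_l+C_tE_0,\qquad C_t=e^{-t(\mu+\mathbf B)}-e^{-t2^m}.
\]
Up to a constant, the kernel of the sum is bounded by
\[
\sum_{2^l\leq\sqrt d/|x-y|}t\,2^{l(m+d)}e^{-t2^{lm}}\lesssim t^{-d/m}(1+t^{-1/m}|x-y|)^{-d-m}.
\]
By the conditions on $m$, this is sufficient in both cases. If $\mu$ is large, the norm $\|C_t\|_N$, respectively $\|C_t\|_K$, is $\lesssim\min\{t,e^{-t}\}$.

In case (ii), the kernel of $C_tE_0$ is therefore bounded by a constant times
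\[
\min\{t,e^{-t}\}K(|x-y|)\lesssim t^{-d/m}K(t^{-1/m}|x-y|).
\]
In case (i), let $t\leq1$. The kernel of $C_tE_0$ is constant on products of cubes of $\cQ_j$. Hence it contributes $O(2^{jd}t)$ to \eqref{smooth} with $p_0=1$, and $O(2^{jN}t)=O(1)$ to \eqref{moment}. For $t>1$, cutting the cubes of $\cQ_j$ into unit cubes costs a power of $t$, which is absorbed by $e^{-t}$. Theorem \ref{sharp} is proved.

\section{Proof of the endpoint estimates (Theorem \ref{endpoint})}
By duality we may assume $p_0<p<2$. Let $t_j=2^{-jm}$. Fix a real function $\Phi\in C_c^\infty((-1/2,2^m))$ equal to $1$ near $[0,1]$, and set
\[
P_j=\Phi(t_jH),\qquad\Psi_k=P_k-P_{k-1}=\psi(t_kH),\qquad\psi\in C_c^\infty((2^{-m},2^m)).
\]
Fix also $\tilde\psi\in C_c^\infty((2^{-m},2^m))$ with $\tilde\psi\psi=\psi$. By \eqref{smooth} and Schur's test, $\|e^{-tH}\|_{L^2\to L^{p_0'}}\to0$ as $t\to\infty$. Thus $\ker H=\{0\}$, and $\sum_k\Psi_k=I$ strongly in $L^2$.

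\subsection{Littlewood--Paley estimates}

\begin{lemma}\label{tails}
Let $M$ be large, and let $F$ be supported in a fixed compact set. Let $\chi:\rd\to[0,1]$ have Lipschitz constant at most $2^j/D$, where $D\geq1$. Then, as operators from $X_j^{1,p}$ to $X_j^{1,p'}$,
\[
\|F(t_jH)\|\lesssim\|F\|_{C^M},\qquad\|[\chi,F(t_jH)]\|\lesssim D^{-\epsilon}\|F\|_{C^M},
\]
with $\epsilon$ as in \eqref{interp}.
\end{lemma}
\begin{proof}
Normalize $\|F\|_{C^M}=1$. After rescaling, $F(t_jH)$ becomes $AG(A)A$, where $G(x)=x^{-2}F(-\log x)$. By \eqref{interp} and \eqref{comm}, the operators $A$ and $D^\epsilon[\chi,A]$ are bounded from $X^{1,p}$ to $X^{1,p'}$. Moreover $X^{1,p'}\subset Z_{d/2}\subset X^{1,p}$. So it suffices to bound $G(A)$ and $D^\epsilon[\chi,G(A)]$ on $Z_{d/2}$. Use \eqref{Gl} with $\tau=1$. Theorem \ref{core} with $p=1$ and Lemma \ref{peller} show that $G_l(A)$ and $D^\epsilon[\chi,G_l(A)]$ have norm $\lesssim2^{l(C-M)}$, with $C$ independent of $M$. Now sum in $l$.
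\end{proof}

Define $Sf=\big(\sum_kE_k|\Psi_kf|^2\big)^{1/2}$. The next proof follows the Calder\'on--Zygmund scheme of \cite{DM,BK}, with spectral orthogonality in place of the maximal function. Part (c) is modelled on \cite{Ca,Se}.

\begin{proposition}\label{LP}
Let $T_k=F_k(t_kH)$, where the $F_k$ are finitely many smooth functions supported in $[2^{-m},2^m]$, and let $T=\sum_kT_k$. For $M$ large the following hold.
\begin{itemize}
\item[(a)] $\|T\|_{L^p\to L^p}\lesssim\sup_k\|F_k\|_{C^M}$, and $\|Sf\|_{L^p}\lesssim\|f\|_{L^p}$.
\item[(b)] $\|\sum_kT_kf_k\|_{L^p}^p\lesssim\sum_k\|T_kf_k\|_{L^p}^p$, with a constant independent of the $F_k$.
\item[(c)] If $\tau\geq1$ and $\|F_k^{(r)}\|_{L^\infty}\leq\tau^r$ for $0\leq r\leq M$, then $\|T\|_{L^p\to L^{p,\infty}}\lesssim g(\tau)\log(e\tau)$.
\end{itemize}
\end{proposition}
\begin{proof}
By density we may take for $f$ a compactly supported dyadic step function. Consider the finitely many maximal dyadic cubes on which the mean of $|f|^p$ exceeds $1$. Let $\Omega_j$ be the union of those in $\cQ_j$, and $\Omega_j^*$ the union of their concentric triples. Put $\Omega=\bigcup\Omega_j$, $\Omega^*=\bigcup\Omega_j^*$ and $b_j=f\one_{\Omega_j}$. Then $|f|\leq1$ off $\Omega$, and
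\[
|\Omega^*|\lesssim|\Omega|\leq\|f\|_{L^p}^p,\qquad\Big\|\sum_{l\geq j}|b_l|\Big\|_{X_j^{\infty,p}}\lesssim1,\qquad\|b_j\|_{X_k^{1,p}}\lesssim|\Omega_j|\quad(k\geq j).
\]
Since $P_lP_j=P_j$ for $l>j$, Lemma \ref{tails} gives
\[
\Big\|\sum_jP_jb_j\Big\|_{L^2}^2=\sum_j\br{P_j^2b_j,b_j}+2\operatorname{Re}\sum_j\Big\langle P_jb_j,\sum_{l>j}b_l\Big\rangle\lesssim|\Omega| .
\]
So $f^0=f\one_{\Omega^c}+\sum_jP_jb_j$ satisfies $\|f^0\|_{L^2}^2\lesssim\|f\|_{L^p}^p$.

The operator $T_{j+n}(I-P_j)$ is the function $F_{j+n}(\lambda)(1-\Phi(2^{nm}\lambda))$ of $t_{j+n}H$. This function vanishes for $n<0$ and equals $F_{j+n}$ for $n\geq2$. Hence
\[
T(f-f^0)=\sum_{n\geq0}\sum_ju_{j,n},\qquad u_{j,n}=T_{j+n}(I-P_j)b_j .
\]
The function $\chi=\min\{1,2^j\dist(\cdot,\Omega_j)\}$ vanishes on $\Omega_j$ and equals $1$ off $\Omega_j^*$. Applying Lemma \ref{tails} at the scale $j+n$, with $D=2^n$, we get
\begin{equation}\label{bad}
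\|\one_{(\Omega_j^*)^c}u_{j,n}\|_{X^{1,2}_{j+n}}\lesssim2^{-n\epsilon}|\Omega_j|\sup_k\|F_k\|_{C^M}.
\end{equation}

(a) Normalize $\sup_k\|F_k\|_{C^M}=1$. By \eqref{bad}, the integral of $|T(f-f^0)|$ off $\Omega^*$ is $\lesssim|\Omega|$. The same holds for $S(f-f^0)$: take $F_k=\psi$, and note that $\Omega_j^*$ is a union of cubes of $\cQ_{j+n}$. Both $T$ and $S$ are bounded on $L^2$. So Chebyshev's inequality and homogeneity show that they are of weak type $(p,p)$. As $p\in(p_0,2)$ is arbitrary, (a) follows from the Marcinkiewicz theorem.

(b) By (a) and duality, the finite sums $\sum\pm\Psi_k$ are uniformly bounded on $L^{p'}$. Khintchine's inequality and $p'\geq2$ give $\sum_k\|\Psi_kf\|_{L^{p'}}^{p'}\lesssim\|f\|_{L^{p'}}^{p'}$. Dualize, and use $T_k=(\Psi_{k-1}+\Psi_k+\Psi_{k+1})T_k$.

(c) Choose $n_0\lesssim\log(e\tau)$ with $2^{-n_0\epsilon}\tau^M\leq1$. By \eqref{bad}, the terms with $n\geq n_0$ have total integral $\lesssim|\Omega|$ off $\Omega^*$. For each $n<n_0$, part (b) and Proposition \ref{single} give $\|\sum_ju_{j,n}\|_{L^p}\lesssim g(\tau)\|f\|_{L^p}$. Also $\|Tf^0\|^2_{L^2}\lesssim\|f\|_{L^p}^p$. Therefore the set where $|Tf|>g(\tau)\log(e\tau)$ has measure $\lesssim\|f\|_{L^p}^p$, and (c) follows by homogeneity.
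\end{proof}

\subsection{Proof of \eqref{horm}}
Choose $\tilde p\in(p_0,p)$ so close to $p$ that the corresponding function $g$ is $O(\tau^{\beta'})$ with $\beta'<\sigma$. This is possible because $\gamma$ is continuous and $\rho$ grows polynomially. Suppose that the right side of \eqref{horm} is $1$. The functions $F_k=\psi F(\cdot/t_k)$ are then bounded in $C^\sigma$. Convolving them with $\kappa_{2^l}$, taking differences and multiplying by $\tilde\psi$, we obtain
\[
F_k=\sum_{l\geq0}F_{k,l},\qquad\|F_{k,l}^{(r)}\|_{L^\infty}\lesssim_r2^{l(r-\sigma)}.
\]
Apply Proposition \ref{LP}(c) at $\tilde p$ and interpolate with $L^2$. Every finite sum $\sum_kF_{k,l}(t_kH)$ then has norm $\lesssim(1+l)2^{l(\beta'-\sigma)}$ on $L^p$. Sum in $l$, and pass to the limit in the sum over $k$.

\subsection{Proof of \eqref{end1} and \eqref{end2}}
We sum the frequency pieces in $\ell^p$, as in the endpoint estimates for the free group in \cite{RS}. Let $t\neq0$, $F(\lambda)=e^{-it\lambda}(1+|t|\lambda)^{-\beta}$ and $\tau_k=|t|2^{km}$. Let $k_1$ be the largest integer with $\tau_{k_1}\leq1$. By Proposition \ref{single}, the operator $F(H)P_{k_1}$ is bounded on $L^p$ uniformly in $t$. By Proposition \ref{LP}(a) and (b), estimate \eqref{end1} will follow from
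\begin{equation}\label{goal}
\sum_{k>k_1}\|F(H)\Psi_kf\|_{L^p}^p\lesssim\|Sf\|_{L^p}^p .
\end{equation}

For $k>k_1$ define $n_k\geq0$ by $2^{n_k}\leq\tau_k<2^{n_k+1}$. For $Q\in\cQ_k$ let $c_Q$ be the value of $(E_k|\Psi_kf|^2)^{1/2}$ on $Q$. The $r$-th derivative of $\tilde\psi F(\cdot/t_k)$ is $O(\tau_k^{r-\beta})$. So \eqref{refined}, with $D_0=2^{n_k}$, gives
\[
\|F(H)\Psi_kf\|_{L^p}^p\lesssim2^{-kd}\sum_{P\in\cQ_{k-n_k}}\Big(\sum_{Q\in\cQ_k,\,Q\subset P}c_Q^q\Big)^{p/q}.
\]
Let $\mathcal W_l$ be the family of maximal dyadic cubes contained in $\{Sf>2^l\}$. If $2^l<c_Q\leq2^{l+1}$, then $Q$ lies in some $W\in\mathcal W_l$. Since $x\mapsto x^{p/q}$ is subadditive, the left side of \eqref{goal} is bounded by a constant times
\[
\sum_{l\in\Z}2^{lp}\sum_{W\in\mathcal W_l}\ \sum_{k>k_1}2^{-kd}\sum_{P\in\cQ_{k-n_k}}\big(\#\{Q\in\cQ_k:Q\subset P\cap W\}\big)^{p/q}.
\]
Fix $W\in\cQ_j$. The term with index $k$ vanishes if $k<j$. If $k\geq j$, distinguishing the cases $W\subset P$ and $P\subset W$ shows that it equals
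\[
|W|\,2^{-d(1-p/q)\min\{k-j,\,n_k\}}.
\]
Now $q>p$ and $n_k\geq m(k-k_1-1)-1$. So the sum over $k$ is $\lesssim|W|$, and the whole expression is $\lesssim\sum_l2^{lp}|\{Sf>2^l\}|\lesssim\|Sf\|_{L^p}^p$. This proves \eqref{goal}, and hence \eqref{end1}.

Finally, by \eqref{horm} the operator $(I+|t|H)^\beta(I+H)^{-\beta}$ has norm $\lesssim(1+|t|)^\beta$ on $L^p$. So \eqref{end2} follows from \eqref{end1}.

\section{Examples and concluding remarks}

\subsection{Fractional Schr\"odinger operators}
Let $H=(-\Delta)^{\alpha/2}+V$, with $0<\alpha<2$ and $0\leq V\in L^1_{loc}(\rd)$. By the Trotter product formula its heat kernel is dominated by the free one. Hence \eqref{kernel} holds with $m=\alpha$ and $K(r)=(1+r)^{-d-\alpha}$. By \cite{CK} and scaling, the same bound holds for the operator associated with the form
\[
\iint\frac{|f(x)-f(y)|^2}{|x-y|^{d+\alpha}}\,c(x,y)\,dx\,dy,
\]
where $c$ is measurable, symmetric and bounded between two positive constants.

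For $1<\alpha<2$ we obtain \eqref{free} for $1\leq p\leq\infty$, and Theorem \ref{endpoint} with $\beta=s$ for $1<p<\infty$, in every dimension. This kernel bound meets the hypotheses of \cite{DN,CDFLY} only when $d=1$. For $\alpha<1$ the same results hold with $s/\alpha$ in place of $s$. For $\alpha=1$ we get \eqref{est} with $g(\tau)=(\tau\log(e\tau))^s$.

\subsection{Fractional Hardy operators}
Let $H=(-\Delta)^{\alpha/2}-c|x|^{-\alpha}$, where $0<\alpha<\min\{2,d\}$ and $c>0$ does not exceed the Hardy constant. By \cite{BGJP}, its heat kernel is comparable to the free one multiplied by
\[
(1+t^{1/\alpha}/|x|)^\vartheta(1+t^{1/\alpha}/|y|)^\vartheta,
\]
where $\vartheta\in(0,(d-\alpha)/2]$ depends on $c$. H\"older's inequality gives \PK, with $K(r)=(1+r)^{-d-\alpha}$, whenever $2<p_0'<d/\vartheta$.

So \eqref{horm} holds for $d/(d-\vartheta)<p<d/\vartheta$ and $\sigma>s/\min\{1,\alpha\}$. By Sobolev embedding, any number of derivatives in $L^2$ larger than $\frac12+s/\min\{1,\alpha\}$ is sufficient. The theorem of Merz \cite{Me} covers the same range of $p$, and requires more than $5+\lceil1+2(d+\alpha)/\min\{1,\alpha\}\rceil$ derivatives in $L^2$.

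\subsection{Remaining questions}
Theorem \ref{sharp} concerns whole classes of operators, and a particular operator may obey better bounds. In the critical case a logarithmic loss is necessary, but we only know that its optimal power lies between $N/d$ and $\gamma$. We have not treated weak type estimates at $p=p_0$, which are known under generalized Gaussian bounds \cite{CDLSY,Fa}, nor spaces of homogeneous type.

\end{document}
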